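# Connected fibers of moment maps beyond cotangent bundles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected reductive group over $\mathbb C$ and $Z$ a connected Hamiltonian $G$-variety, i.e., a smooth symplectic $G$-variety with an equivariant moment map $\mu:Z\to\mathfrak g^*$. Let $\tilde\psi$ be the composition of $\mu$ with the quotient map $\chi:\mathfrak g^*\to\mathfrak c:=\mathfrak g^*/\!/G$, and let $L_Z$ be the spectrum of the integral closure of $\tilde\psi^*\mathbb C[\mathfrak c]$ in $\mathbb C[Z]$. Then $\tilde\psi$ factors as
$$Z\xrightarrow{\ \psi\ }L_Z\longrightarrow\mathfrak c .$$
The second map is finite, and the generic fibers of $\psi$ are irreducible. Kirwan's theorem on compact Hamiltonian manifolds [Ki] suggests that *all* fibers of $\psi$ should be connected.

Knop [Kn5] proved this for the cotangent bundle of any smooth $G$-variety, and he hoped that it would hold for all affine $Z$. That turned out to be false: his counterexample is published in [Lo2]. In the same paper, Losev conjectured connectedness, and even irreducibility of the fibers modulo $G$, for affine varieties which are conical. This requires a $\mathbb G_m$-action which rescales the symplectic form and has limits in $Z/\!/G$. He proved the conjecture for "untwisted" conical varieties, among them all symplectic representations.

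We prove connectedness for a class of varieties which need not be affine, need not be polarized, and need not carry a $\mathbb G_m$-action.

**Definition:** A *family* is a smooth connected $G$-variety $\mathcal Z$ with an invariant smooth morphism $t:\mathcal Z\to\mathbb A^1$, an invariant relative symplectic form $\omega$, and an equivariant morphism $\mu:\mathcal Z\to\mathfrak g^*$ which is a moment map on each fiber of $t$. It is *graded* if $\mathbb G_m$ acts on $\mathcal Z$, commuting with $G$, such that $t$ has weight $1$ while $\omega$ and $\mu$ have the same weight $k>0$. A *contraction* of $Z$ is a graded family with $t^{-1}(1)\cong Z$ in which $\lim_{s\to0}sz$ exists for every $z\in\mathcal Z$.

**1.1. Theorem.** *Let $Z$ be a connected Hamiltonian $G$-variety which admits a contraction. Then $\psi:Z\to L_Z$ is surjective and all of its fibers are connected. Moreover, $L_Z\cong\mathfrak a/W_Z$, where $\mathfrak a$ is an affine subspace of a Cartan subalgebra and $W_Z$ is a subquotient of the Weyl group.*

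**1.2. Corollary.** *The fibers of $\psi$ are connected in each of the following cases.*

*i) $Z$ is a Hamiltonian twisted cotangent bundle of an arbitrary smooth connected $G$-variety.*

*ii) $Z$ carries a $\mathbb G_m$-action which commutes with $G$, rescales $\omega$ with positive weight, and has all limits for $s\to0$.*

*iii) $Z=G\times^H\{(v,\xi)\in V\times\mathfrak g^*\mid\xi|_{\mathfrak h}=m(v)\}$, where $H$ is any closed subgroup of $G$, acting on a symplectic vector space $V$ by affine symplectic transformations with equivariant moment map $m$.*

*Proof:* In i), the functions which are affine linear along the fibers form a Lie algebroid. Its dual vector bundle is a contraction with $k=1$, where $t$ is given by the constant function $1$. In ii), $\mu$ becomes homogeneous after subtracting a central constant, and $Z\times\mathbb A^1$ is a contraction. In iii), use the action $v\mapsto t\,h(v/t)$ and the moment map $t^2m(v/t)$, and give $t,v,\xi$ the weights $1,1,2$. □

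Knop's theorem is the untwisted case of i). Case ii) consists of the elliptic symplectic varieties of [BDMN]. Case iii) contains all Whittaker inductions, hence all hyperspherical varieties ([BSV] §§3.4–3.6). We make no claim about Losev's irreducibility statement, nor that a contraction is necessary for connectedness. The examples at the end of §7 show that some hypothesis of this kind is needed.

The proof has two parts. First, we follow a connected component of a fiber to $t=0$ and show that its limit contains the whole set $\{t=0,\mu=0\}$. This extends the intersection argument of [Kn5] §§5–6, with the known case of symplectic representations as local input. It reduces the problem to the open Białynicki-Birula stratum.

On that stratum, Knop's compactification and Zariski's connectedness theorem are not available. Instead, we compare the irreducible components of $\mu^{-1}(\mathfrak b)$ one simple reflection at a time, in the spirit of the Weyl group action of [Kn4]. Each step is a computation in $\mathfrak{sl}_2$. We do this when the base of the stratum is quasi-affine, and deduce the general case by passing to a cone, a device also used in [Kn3].

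**Notation:** We fix a Borel subgroup $B=TU$ with maximal torus $T$ and Weyl group $W$. Lie algebras are denoted by fraktur letters. We identify $\mathfrak g^*$ with $\mathfrak g$ by the trace form of a faithful representation.

Let $P=LP_u$ be a standard parabolic subgroup. Then $\mu^{-1}(\mathfrak p)$ is the zero set of the moment map of $P_u$. On this set, $\mu_L$ denotes the $\mathfrak l$-component of $\mu$, so that $\tilde\psi=\chi\circ\mu_L$. For $z\in\mu^{-1}(\mathfrak b)$ we call $\mu_T(z)$ the *label* of $z$.

We put $r:=\dim L_Z$. For a family we put $M:=\{z\in\mathcal Z\mid t(z)=0,\ \mu(z)=0\}$. In a graded family we have $\{t\ne0\}\cong\mathbb G_m\times t^{-1}(1)$. After the base change $t\mapsto t^4$ we may and will assume that $k$ is even and $k\ge4$.

## 2. Slices in Hamiltonian varieties

This section collects the local theory. We begin with the local structure theorem ([BLV]; see [Kn2] §§1–2 and [Kn3]).

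**2.1. Theorem.** *Let $\mathcal X$ be a smooth connected $G$-variety and $Y$ an irreducible $G$-stable locally closed subvariety. There are a standard parabolic subgroup $P=LP_u$ and an affine $L$-stable subvariety $S\subseteq\mathcal X$ such that:*

*i) The action map $P_u\times S\to\mathcal X$ is an open embedding.*

*ii) The set $S\cap Y$ is non-empty, and $(L,L)$ acts trivially on it.*

*iii) If $\mathcal X$ is quasi-affine, one can also arrange that there is a $P$-semi-invariant $f\in\mathbb C[\mathcal X]$, without zeros on $S$, whose weight has centralizer $L$.*

Let $\mathcal Z$ be a family, and let $S\subseteq\mathcal Z$ be affine, $L$-stable and as in i). A connected component $\Sigma$ of $S\cap\mu^{-1}(\mathfrak p)$ is called a *slice*. Since $P_u$ acts freely on $P_uS$, symplectic reduction shows that $\Sigma$ is an affine family for $L$ with moment map $\mu_L$. Moreover, $P_u\Sigma\cong P_u\times\Sigma$ is open in $\mu^{-1}(\mathfrak p)$.

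We call $\Sigma$ *final* at $z\in\Sigma\cap M$ if $(L,L)$ fixes $z$. By 2.1, every $G$-orbit $Y\subseteq M$ meets a slice $\Sigma$ which is final at all points of $Y\cap\Sigma$ and for which $P_u(Y\cap\Sigma)$ is dense in $Y$. If the family is graded and $Y$ consists of $\mathbb G_m$-fixed points, we apply 2.1 to $G\times\mathbb G_m$ and obtain a $\mathbb G_m$-stable $\Sigma$.

**2.2. Lemma.** *Assume that there is a $P$-semi-invariant $f\in\mathbb C[\mathcal Z]$, without zeros on $\Sigma$, whose weight $\varpi$ has centralizer $L$. Then the open set $\Sigma^{\rm reg}$ of all $z\in\Sigma$ such that $\operatorname{ad}\mu_L(z)$ is invertible on $\mathfrak g/\mathfrak l$ is non-empty. Moreover, $G\Sigma$ is dense in $\mathcal Z$.*

*Proof:* On $\Sigma$ we have $\{f,\langle\mu_L,\xi\rangle\}=\pm\varpi(\xi)f$ for $\xi\in\mathfrak l$. Hence the local Hamiltonian flow of $f$ moves $\mu_L(z)$ along the line $\mu_L(z)+\mathbb C\varpi$. Almost all points of this line act invertibly on $\mathfrak g/\mathfrak l$.

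For $z\in\Sigma^{\rm reg}$ we have $[\mathfrak g,\mu(z)]+\mathfrak p=\mathfrak g$. Therefore $\mathfrak gz$ is transversal to $\mu^{-1}(\mathfrak p)$, and $G\times P_u\Sigma\to\mathcal Z$ is submersive at $(1,z)$. □

For a symplectic representation $V$, let $m_V$ be its quadratic moment map.

**2.3. Theorem.** ([Kn6], [Lo2]) *Let $V$ be a symplectic representation of a connected reductive group. Then $\psi_V:V\to L_V$ is faithfully flat and has connected fibers.*

Flatness is one of the main results of [Kn6]. Losev shows that $V$ is untwisted, so the fibers of $V/\!/G\to L_V$ are irreducible ([Lo2] Theorem 1.4 and §5). This implies connectedness, because the quotient map has connected fibers and separates disjoint closed invariant sets.

We also need a normal form with parameters (cf. [Lo1]).

**2.4. Lemma.** *Let $\Sigma$ be a graded family for a connected reductive group $L$, and let $z\in\Sigma$ be fixed by $\mathbb G_m$ and by $(L,L)$. Put $L_0:=L_z^0$ and write $\mathfrak l=\mathfrak l_0\oplus\mathfrak l_1$ with $\mathfrak l_1=\mathfrak l_0^\perp$ central. Then there are a symplectic $L_0$-module $V$, a central element $\xi_0\in\mathfrak l_0$, and local holomorphic coordinates $(t,\nu,\theta,v)\in\mathbb C\times\mathfrak l_1\times\mathfrak l_1\times V$ centered at $z$ in which*
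$$\mu_L=t^k\xi_0+\nu+m_V(v).$$
*If $L$ fixes $z$ and $\mathbb G_m$ contracts $\Sigma$ to $z$, these coordinates can be taken to define an $L$-equivariant algebraic isomorphism $\Sigma\cong\mathbb A^1\times V$.*

*Proof:* Write $\mu_L=\mu_0+\nu$ according to the decomposition of $\mathfrak l$. The algebra $\mathfrak l_1$ acts locally freely at $z$. Choose an $L_0\times\mathbb G_m$-stable germ $\Sigma'$ transversal to $\mathfrak l_1z$. Then $(\theta,z')\mapsto\exp(\theta)z'$ is a local isomorphism $\mathfrak l_1\times\Sigma'\to\Sigma$, and $\mu_L$ does not depend on $\theta$. The map $(t,\nu)$ is a submersion on $\Sigma'$. Its fibers are symplectic, with $L_0$-moment map $\mu_0$.

Linearize the action of $L_0\times\mathbb G_m$ on $\Sigma'$, keeping $t$ and $\nu$ among the coordinates, and call the remaining coordinates $v$. Moser's argument, applied with the radial homotopy in $v$, makes the relative symplectic form constant. It respects the group action.

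Now $\mu_0-m_V(v)$ is independent of $v$. The points with $v=0$ are fixed by $L_0$. Along this set $\mu_0$ is therefore central and depends only on $t$, so it equals $t^k\xi_0$ by homogeneity.

In the last case $\mathfrak l_1=0$ and all weights are positive. Hence the coordinates are homogeneous regular functions which generate $\mathbb C[\Sigma]$. □

## 3. The open stratum: construction

Let $\mathcal Z$ be a contraction of $Z$. By [BB], the points whose limit lies in a given component of $\mathcal Z^{\mathbb G_m}$ form an affine bundle over that component. Exactly one of these strata is open. It belongs to the unique component $X$ along which no tangent weight is negative. Let $\pi$ be its projection to $X$.

We call the contraction *simple* if the open stratum is all of $\mathcal Z$. Restricting $\pi$ over a $G$-stable open subset of $X$ always gives a simple contraction of an open subset of $Z$. In this section the contraction is assumed to be simple. For $E\subseteq Z$ we put $E_x:=E\cap\pi^{-1}(x)$ and $X_E:=\overline{\pi(E)}$.

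The following description is a variant of [BDMN] §2. Locally on $X$, the functions on $\mathcal Z$ form a polynomial ring over $\mathcal O_X$ in $t$ and further homogeneous generators of positive degree. The Poisson bracket lowers degrees by $k$. On the cotangent space of $t^{-1}(0)$ at $x\in X$, it pairs the degrees $i$ and $k-i$ perfectly. Thus all generators have degree at most $k$.

The Hamiltonian flow of a function on $X$ fixes the generators of degree $<k$ and translates those of degree $k$. This defines a free fiberwise action of $T^*X$ on $\mathcal Z$. With the appropriate sign,
$$\mu(z+\beta)=\mu(z)+\mu_X(\beta),\qquad\beta\in T^*_{\pi(z)}X,\tag{3.1}$$
where $\mu_X$ is the moment map of $T^*X$. Recall that $\mu_X(T_x^*X)=\mathfrak g_x^\perp$.

The variety $Z_x$ is coisotropic, and its characteristic leaves are the $T^*_xX$-orbits. So $V_x:=Z_x/T_x^*X$ is a Hamiltonian $G_x$-variety, with moment map $m$ induced by $\mu|_{\mathfrak g_x}$. It is the fiber $t=1$ of the graded family $\mathcal V_x:=\pi^{-1}(x)/T^*_xX$, whose coordinates are the generators of degree $<k$.

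**3.1. Lemma.** *i) Let $H\subseteq G_x$ be connected and reductive. Then $V_x$ is $H$-isomorphic to a symplectic representation $V$, in such a way that $m|_{\mathfrak h}$ becomes $m_V$ plus a central constant.*

*ii) Let $R\subseteq G_x$ be connected and solvable. Then there are a smooth $R$-variety $Y$ and an equivariant $T^*Y$-torsor $V_x\to Y$ such that $m(v+\beta)|_{\mathfrak r}=m(v)|_{\mathfrak r}+\mu_Y(\beta)$.*

*Proof:* i) Apply the last part of 2.4 to $\mathcal V_x$.

ii) The part of degree $k/2$ of the cotangent space of $\mathcal V_x$ at its vertex is symplectic. By Borel's fixed point theorem it has an $R$-stable Lagrangian subspace. Let $\mathcal C\subseteq\mathbb C[\mathcal V_x]$ be generated by all elements of degree $<k/2$, together with those elements of degree $k/2$ whose differential lies in this subspace. Then $\mathcal C$ is $R$-stable and Poisson commutative.

We can choose homogeneous generators $t,f_1,\dots,f_n,y_1,\dots,y_n$ of $\mathbb C[\mathcal V_x]$ such that $\mathcal C=\mathbb C[t,f_1,\dots,f_n]$. Each $\{f_i,y_j\}$ has degree $<k/2$, so it lies in $\mathcal C$. The determinant of this matrix has degree $0$ and does not vanish at the vertex. Hence the flows of the $f_i$ act simply transitively, by translations, on the fibers of
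$$V_x\to Y:=\operatorname{Spec}\mathcal C/(t-1).$$
The formula for $m$ follows from $\{f,\langle m,\xi\rangle\}=\pm\xi f$ for $f\in\mathcal C$ and $\xi\in\mathfrak r$. □

Next we pass to a quasi-affine base.

**3.2. Lemma.** *Assume that $X$ is an equivariant locally closed subvariety of the projective space of a $G$-module, and let $X^+\to X$ be the punctured cone. Then there is a Hamiltonian $G\times\mathbb G_m$-variety $Z^+$, with moment map $(\mu,p)$, which has a simple contraction with base $X^+$ and satisfies $p^{-1}(0)=Z\times_XX^+$, compatibly with $\mu$.*

*Proof:* The subvariety $\mathcal Z\times_XT^*X^+$ of $\mathcal Z\times T^*X^+$ is coisotropic in each fiber of $t$. Its characteristic leaves are the orbits $(z+\beta,\beta'-\beta)$, $\beta\in T^*X$. Let $\mathcal Z^+$ be the quotient. Over an open subset of $X$ on which $X^+$ is trivial, it is $\mathcal Z\times T^*\mathbb G_m$.

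By (3.1), the sum of the two moment maps descends to $\mathcal Z^+$. So does the grading in which covectors have weight $k$. This makes $\mathcal Z^+$ a simple contraction with base $X^+$. The condition $p=0$ says that $\beta'$ comes from $T^*X$, which gives the last assertion. □

## 4. The open stratum: properties

We continue to assume that the contraction is simple. Fix a countable algebraically closed field $k_0\subset\mathbb C$ over which all data are defined. This includes the finitely many global choices made below. A point of an irreducible $k_0$-variety is *generic* if it lies in no proper closed subset defined over $k_0$.

We use two standard facts. Let $E$ be an irreducible component of a closed $k_0$-subset $F\subseteq Z$, and let $x\in X_E$ be generic. Then the irreducible components of $E_x$ are conjugate under $\operatorname{Aut}(\mathbb C/k_0(x))$. Moreover, the generic points of $E$ are dense in each of them, so each is an irreducible component of $F_x$.

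Let $Q=LQ_u$ be a standard parabolic subgroup and $\mathfrak z$ the center of $\mathfrak l$. Let $\zeta:\mu^{-1}(\mathfrak q)\to\mathfrak z$ be the $\mathfrak z$-component of $\mu_L$. For $Q=B$ this is the label.

**4.1. Lemma.** *Let $x\in X$ be such that $R:=Q_x^0$ is solvable, and let $C$ be an irreducible component of $Z_x\cap\mu^{-1}(\mathfrak q)$.*

*i) The set $\zeta(C)$ is an affine subspace of $\mathfrak z$ defined over $k_0$.*

*ii) Every regular function on $C$ which is integral over $\zeta^*\mathbb C[\mathfrak z]$ is the pull-back of a regular function on $\zeta(C)$.*

*iii) Let $e\in\mathfrak r$ be nilpotent. If $\langle\mu,e\rangle$ is not identically zero on $C$, then it is not identically zero on any fiber of $C\to\zeta(C)$.*

*Proof:* Consider the two affine bundles $Z_x\to V_x\to Y$ from (3.1) and 3.1 ii). Let $Z_y$ be the fiber of their composition over $y$. Then $\mu|_{\mathfrak q}$ maps $Z_y$ onto an affine subspace of $\mathfrak q^*$ whose direction is the annihilator of $\mathfrak r_y$.

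Choose a dense open subset $Y^\circ$ of the image of $C$ on which $\mathfrak r_y\cap\mathfrak q_u$ and $\mathfrak r_y\cap(\mathfrak z+\mathfrak q_u)$ have constant dimension. At both stages, the condition $\mu\in\mathfrak q$ is a solvable system of affine linear equations of constant rank. So the part $C^\circ$ of $Z_x\cap\mu^{-1}(\mathfrak q)$ over $Y^\circ$ is an iterated affine bundle. It is therefore irreducible, and is a dense open subset of $C$.

Let $C_y$ be its fiber over $y$. Then $\mu_L(C_y)$ is an affine subspace whose direction is the annihilator of the image $\bar{\mathfrak r}_y$ of $\mathfrak r_y$ in $\mathfrak l$.

The algebra $\bar{\mathfrak r}_y\cap\mathfrak z$ belongs to a subtorus $T'$ of the center of $L$. The set $\zeta(C_y)$ is defined by prescribing the restriction to $\mathfrak t'$. To find the prescribed value, lift $T'$ to a torus $T''\subseteq R_y$. It is conjugate to $T'$ under $Q_u$.

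The moment map of $T''$ is constant on $Z_y$. Moreover, $Z_y$ contains a $T''$-fixed point, since $T''$ acts affinely at both stages. Hence the prescribed value is one of the finitely many values of the moment map of $T'$ on $Z^{T'}$. This shows that $\zeta(C_y)$ is defined over $k_0$.

There are only countably many such subspaces. After shrinking $Y^\circ$, the space $\zeta(C_y)$ is therefore independent of $y$, and then it equals $\zeta(C)$. This proves i).

The fibers of $C^\circ\to\zeta(C)$ are again iterated affine bundles over $Y^\circ$, hence irreducible. A function as in ii) is constant on them, so it comes from a rational function on $\zeta(C)$. That function is integral over $\mathbb C[\zeta(C)]$, hence regular.

For iii), let $\bar e\in\mathfrak l$ be the image of $e$. Since $\bar{\mathfrak r}_y$ is algebraic, Jordan decomposition gives
$$\bar{\mathfrak r}_y\cap(\mathbb C\bar e\oplus\mathfrak z)=(\bar{\mathfrak r}_y\cap\mathbb C\bar e)\oplus(\bar{\mathfrak r}_y\cap\mathfrak z).$$
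Hence the image of $C_y$ under $(\langle\mu,e\rangle,\zeta)$ is the product of its two projections. Now choose $y\in Y^\circ$ such that $\langle\mu,e\rangle$ is not identically zero on $C_y$. □

**4.2. Corollary.** *Let $E$ be an irreducible component of $Z\cap\mu^{-1}(\mathfrak q)$, let $x\in X_E$ be generic, and assume that $Q_x^0$ is solvable. Then $\zeta(C)=\zeta(E)$ for every irreducible component $C$ of $E_x$.*

*Proof:* The closed $k_0$-set $\zeta(C)$ contains the image of a generic point of $E$. □

In particular, for every irreducible component $D$ of $Z\cap\mu^{-1}(\mathfrak b)$, the set of labels $\mathfrak a_D:=\mu_T(D)$ is an affine subspace of $\mathfrak t$.

Assume for the moment that $X$ is quasi-affine. Apply 2.1 with $\mathcal X=Y=X$ to get $P=LP_u$, $S$ and $f$, and put
$$\Sigma:=\pi^{-1}(S)\cap\mu^{-1}(\mathfrak p),\qquad\Omega:=\Sigma\cap Z.\tag{4.1}$$
Since $\mathbb G_m$ contracts $\Sigma$ onto $S$, the set $\Sigma$ is connected. It is thus a $\mathbb G_m$-stable slice, final at every point of $S$, and $\Omega$ is irreducible. By (3.1), $\pi(\Omega)=S$. By 2.2, $G\Omega$ is dense in $Z$.

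Every element of $\mathfrak l$ is $L$-conjugate to an element of $\mathfrak b$, and the $L$-saturation of a closed $B\cap L$-stable set is closed. Hence some irreducible component $D_\Omega$ of $\Omega\cap\mu^{-1}(\mathfrak b)$ satisfies $LD_\Omega=\Omega$. We call $D:=\overline{P_uD_\Omega}$ the *main component*. It is an irreducible component of $Z\cap\mu^{-1}(\mathfrak b)$, and
$$(L,L)D_\Omega=\Omega,\qquad X_D=X,\qquad GD=Z.\tag{4.2}$$

**4.3. Proposition.** *For any contraction and generic $x\in X$, there is an irreducible component $C$ of $Z_x\cap\mu^{-1}(\mathfrak b)$ with $\dim\mu_T(C)=r$.*

*Proof:* We may replace $Z$ by a dense open subset. By [Su] we may therefore assume that the contraction is simple and that $X$ is as in 3.2. It suffices to show that
$$\tilde\psi(Z_x\cap\mu^{-1}(\mathfrak b))=\tilde\psi(Z).$$
For quasi-affine $X$ this follows from (4.2) and 4.2. In particular it holds for $Z^+$. Intersecting with $p=0$ gives it for $Z$. □

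**4.4. Corollary.** *For any contraction, $\psi$ is surjective and $L_Z\cong\mathfrak a/W_Z$ as in 1.1.*

*Proof:* Put $\mathfrak a:=\mu_T(C)$ with $C$ as in 4.3. By 4.1 ii), $\psi|_C$ factors through a morphism $\mathfrak a\to L_Z$ over $\mathfrak c$. This morphism is finite, hence surjective for reasons of dimension.

The extension $\mathbb C(\mathfrak a)/\mathbb C(\chi(\mathfrak a))$ is Galois with group $N_W(\mathfrak a)/Z_W(\mathfrak a)$. So $\mathbb C(L_Z)=\mathbb C(\mathfrak a)^{W_Z}$ for some subgroup $W_Z$. The claim follows since $L_Z$ is normal. □

## 5. Limits of connected components

In this section $\mathcal Z$ is an arbitrary contraction.

**5.1. Lemma.** *The set $M$ is connected.*

*Proof:* We use only that $\mathcal Z$ is smooth and connected, that all limits exist, and that $(t,\mu)$ has positive weights. These properties pass to smooth equivariant proper modifications. By the equivariant Chow lemma [Su] and equivariant desingularization, we may thus assume that $\mathcal Z$ is equivariantly embedded in a projective space. Every fixed point is then a line of a certain weight.

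All fixed points lie in $M$, and each point of $M$ is joined to its limit inside $M$. Let $z$ be a fixed point outside $X$. Some tangent weight at $z$ is negative, so there is a non-fixed point $y$ with $\lim_{s\to\infty}sy=z$. This forces $y\in M$. The closure of $\mathbb G_my$ joins $z$ to a fixed point of strictly smaller weight. After finitely many steps we arrive in $X$. □

Call an irreducible subset of $\mathcal Z$ *large* if its image under $(t,\tilde\psi)$ has the same dimension as the image of $\mathcal Z$, namely $r+1$. The next lemma is related to the rank comparisons in [TZ].

**5.2. Lemma.** *Every slice which meets $M$ is large.*

*Proof:* Let $\mathcal D$ be the union of the large irreducible components of $\mu^{-1}(\mathfrak b)\subseteq\mathcal Z$. It is closed and $B$-stable. Put
$$A:=\{z\in M\mid Gz\subseteq\mathcal D\}.$$
This is a closed subset of $M$. If a slice $\Sigma$ meets $A$, then a large component meets the open subset $P_u\Sigma$ of $\mu^{-1}(\mathfrak p)$, so $\Sigma$ is large. It thus suffices to prove $A=M$.

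Let $x\in X$ be generic and $C$ as in 4.3. The closure of $\mathbb G_mC$ is large and contains $x$. Hence $X\subseteq\mathcal D$, and so $X\subseteq A$. By 5.1 it remains to show that $A$ is open in $M$.

Let $\Sigma$ be a large slice and $z\in M\cap\Sigma$. We claim that $z\in\mathcal D$. Apply 2.1, including iii), to the affine $L$-variety $\Sigma$ and the orbit $Lz$. We obtain a slice $\Sigma'$ of $\Sigma$, with parabolic subgroup $P'=L'P'_u$ of $L$, which is final at all points of $Lz\cap\Sigma'$. Moreover, $P'_u(Lz\cap\Sigma')$ is dense in $Lz$. By 2.2, $\Sigma'$ is large.

Choose an irreducible component $D'$ of $\Sigma'\cap\mu^{-1}(\mathfrak b)$ with $L'D'=\Sigma'$. Then $D'$ is large, so $D'\subseteq\mathcal D$. Since $D'$ is $T$-stable, it contains all points of $\Sigma'$ which are fixed by $(L',L')$. Therefore $\mathcal D$ contains a dense subset of $Lz$, which proves the claim.

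It follows that $\mathcal D$ contains the open subset $P_u(M\cap\Sigma)$ of $M$, and hence every $G$-orbit which meets this subset. So $M\cap P_u\Sigma\subseteq A$. Every orbit in $A$ meets a slice, and that slice is large. Thus $A$ is open. □

From now on we fix $c\in\mathfrak c$ and put $F:=\tilde\psi^{-1}(c)\subseteq Z$. The connected components of $F$ are $G$-stable. Every function in $\mathbb C[L_Z]$ is constant on each of them. To finish the proof of 1.1, we must show that $\mathbb C[L_Z]$ separates these components.

**5.3. Proposition.** *Let $K$ be a connected component of $F$, and let $\mathcal K$ be the closure of $\mathbb G_mK$ in $\mathcal Z$. Then $M\subseteq\mathcal K$. More precisely, if $z$ is a $\mathbb G_m$-fixed point and $\Sigma$ is a $\mathbb G_m$-stable slice which is final at $z$, then $z$ lies in the closure of $\Sigma\cap\mathbb G_mK$.*

*Proof:* Every irreducible component of $\mathcal K$ has codimension at most $r$ in $\mathcal Z$. The part of $\mathcal K$ with $t\ne0$ is $\mathbb G_mK$, and $\tilde\psi$ vanishes on the part with $t=0$.

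Assume first that $z\in\mathcal K$. Choose coordinates as in 2.4 on a product of balls $\mathcal U\subseteq\Sigma$. The map $\tilde\psi$ vanishes at a point of $\mathcal U$ with $t=0$ exactly if that point lies in
$$N:=\{t=0,\ \nu=0,\ \psi_V(v)=0\}.$$
By 5.2 we have $\dim\mathfrak l_1+\dim L_V=r$. By 2.3, $N$ therefore has codimension $r+1$ in $\mathcal U$.

Since $\mathcal Z$ is smooth, $\mathcal K\cap\Sigma$ has codimension at most $r$ in $\Sigma$ at $z$. Hence $\mathcal U$ meets $\mathcal K\setminus N$. This means that $\mathcal U$ meets $\mathbb G_mK$.

The solution set of $\chi(\xi_0+\nu+m_V(v))=c$ in $\mathfrak l_1\times V$ is a finite union of sets $F_j=\{\nu_j\}\times\psi_V^{-1}(u_j)$. These are connected by 2.3. Accordingly, $\mathcal U\cap\mathbb G_mF$ is the union of the sets
$$\Phi_j:=\{(t,\,t^k\nu,\,\theta,\,t^{k/2}v)\in\mathcal U\mid t\ne0,\ (\nu,v)\in F_j\}.$$

Each $\Phi_j$ is path connected. Indeed, one can decrease $|t|$ while keeping $(\nu,v)$ fixed, and for small $|t|$ one can follow any given path in $F_j$. Moreover, the closure of $\Phi_j$ contains $N$, because $\psi_V$ is an open map.

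Some $\Phi_j$ meets $\mathbb G_mK$, and is then contained in it. Therefore
$$N\subseteq\overline{\Sigma\cap\mathbb G_mK}.\tag{5.1}$$
Since $M\cap\mathcal U\subseteq N$, the set $\mathcal K$ contains $P_u(M\cap\mathcal U)$. This is a neighborhood of $z$ in $M$ for the classical topology.

Every fixed point of $\mathcal K$ is $G$-conjugate to a point $z$ as above. So $\mathcal K\cap M$ contains a neighborhood in $M$ of each of its fixed points. It is also closed and $\mathbb G_m$-stable, and each of its points has a limit. Hence it is open in $M$. It is non-empty, since it contains the limits of the points of $K$.

By 5.1 we get $M\subseteq\mathcal K$. The assumption $z\in\mathcal K$ is therefore automatic, and (5.1) gives the second assertion. □

## 6. The proof of the connectedness theorem in the quasi-affine case

In this section the contraction is simple, $X$ is quasi-affine, and $c$ is defined over $k_0$.

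Let $D$ be an irreducible component of $Z\cap\mu^{-1}(\mathfrak b)$, and let $\Lambda_D$ be the finite set $\mathfrak a_D\cap\chi^{-1}(c)$. For $\lambda\in\Lambda_D$, let $\kappa(D,\lambda)$ be the set of connected components $K$ of $F$ such that
$$K\cap D\cap\mu_T^{-1}(\lambda)\quad\text{dominates }X_D.$$
By 4.2, $\kappa(D,\lambda)$ is non-empty. We call $D$ *tame* if each $\kappa(D,\lambda)$ has exactly one element.

Let $\alpha$ be a simple root, with reflection $s$ and minimal parabolic subgroup $Q$. Write the Levi subalgebra of $\mathfrak q$ as $\mathfrak s\oplus\mathfrak z$ with $\mathfrak s\cong\mathfrak{sl}_2$. For $z\in\mu^{-1}(\mathfrak q)$, let $\sigma(z)\in\mathfrak s$ and $\zeta(z)\in\mathfrak z$ be the corresponding components of $\mu(z)$, and put $\delta(z):=-\det\sigma(z)$. Then $\tilde\psi(z)$ depends only on $\delta(z)$ and $\zeta(z)$.

We regard $Q\times^B\mu^{-1}(\mathfrak b)$ as the set of *pairs* $(z,B')$, where $B'\in Q/B=\mathbb P^1$ is a Borel subgroup of $Q$ and $\mu(z)\in\mathfrak b'$. The label of $(z,qBq^{-1})$ is $\mu_T(q^{-1}z)$. The irreducible components of this set are the varieties $\hat D:=Q\times^BD$.

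Over the locus $\delta\ne0$, the pairs form an étale double cover of $\mu^{-1}(\mathfrak q)$. Its involution $\tau$ changes labels by $s$. If $\alpha$ does not vanish identically on $\mathfrak a_D$, then $\tau$ carries $\hat D$ to a component $\hat D'$. We call $D'$ the *flip* of $D$. We have $\mathfrak a_{D'}=s\mathfrak a_D$, and $E:=QD=QD'$ is an irreducible component of $Z\cap\mu^{-1}(\mathfrak q)$.

**6.1. Lemma.** *If $D$ is tame, then so is its flip $D'$, and $\kappa(D',s\lambda)=\kappa(D,\lambda)$ for all $\lambda\in\Lambda_D$.*

*Proof:* Fix a generic point $x\in X_E$. Call a pair $(z,B')\in\hat D$ *admissible* if $\pi(z)=x$ and $(x,B')$ is a $Q$-translate of a generic point of
$$\hat X_D:=Q\times^BX_D\subseteq X\times\mathbb P^1.$$
Then $K\in\kappa(D,\lambda)$ if and only if there is an admissible pair $(z,B')\in\hat D$ with label $\lambda$ and $z\in K$.

The fiber of $\hat X_D$ over $x$ is either finite or all of $\mathbb P^1$. In the first case, all pairs over $x$ are admissible. In the second case, the exceptional $B'$ form a countable $Q_x$-stable set. In particular, a pair in $\hat D$ over $x$ is admissible whenever $Q_xB'$ is infinite. The same applies to $D'$.

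Let $\bar{\mathfrak r}\subseteq\mathfrak s$ be the image of $\mathfrak q_x$. For $z\in E_x$ put
$$A(z):=\{z+\beta\mid\beta\in T_x^*X,\ \mu_X(\beta)\in\mathfrak s+\mathfrak q_u\}.$$
The irreducible components of $E_x$ are components of $Z_x\cap\mu^{-1}(\mathfrak q)$, so $A(z)\subseteq E_x$. By (3.1), $\zeta$ is constant on $A(z)$, and $\sigma$ is an affine linear surjection
$$A(z)\longrightarrow\sigma(z)+\bar{\mathfrak r}^\perp\subseteq\mathfrak s.\tag{6.1}$$
We distinguish three cases.

*Case 1: $\bar{\mathfrak r}=\mathfrak s$.* All pairs over $x$ are admissible. Let $(z,B')\in\hat D$ have label $\lambda$. Then $z$ also carries a pair in $\hat D'$ with label $s\lambda$. If $\delta(z)\ne0$, take $\tau(z,B')$. If $\delta(z)=0$, then $s\lambda=\lambda$ and any preimage of $z\in E$ in $\hat D'$ will do. By symmetry, $\kappa(D,\lambda)=\kappa(D',s\lambda)$.

*Case 2: $\bar{\mathfrak r}\ne\mathfrak s$ contains a nilpotent element $\bar e\ne0$, and $\langle\sigma,\bar e\rangle=0$ on $E_x$.* We again prove $\kappa(D,\lambda)=\kappa(D',s\lambda)$ without using tameness, so we are free to exchange $D$ and $D'$.

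Let $B_0\in\mathbb P^1$ be the unique fixed point of $Q_x^0$. Then $(z,B_0)$ is a pair for every $z\in E_x$. Denote its label by $\ell(z)$.

We may assume that $(z,B_0)\in\hat D$ for one generic point $z$ of $E$ lying over $x$. The condition that $Q^0_{\pi(z)}$ fixes $B'$ is constructible and defined over $k_0$. So it holds for all generic pairs $(z,B')$ of $\hat D$. Consequently
$$\hat D_x=E_x\times\{B_0\},$$
and these pairs are admissible. The set $\hat D'_x$ is the closure of the image under $\tau$ of the part of $\hat D_x$ where $\delta\ne0$. Hence every $(z,B')\in\hat D'_x$ has label $s\ell(z)$. This gives $\kappa(D',s\lambda)\subseteq\kappa(D,\lambda)$.

For the converse, note that $\bar e\in\bar{\mathfrak r}^\perp$. Choose $\beta\in T_x^*X$ with $\mu_X(\beta)\in\bar e+\mathfrak q_u$. For $z\in E_x$, the line $z+\mathbb C\beta$ lies in $E_x$, and $\ell$ is constant on it.

Fix $B'\ne B_0$. This line contains exactly one point $z'$ with $\mu(z')\in\mathfrak b'$, and $z'$ depends regularly on $z$. If $\delta(z)\ne0$, then $(z',B')=\tau(z',B_0)\in\hat D'$. By continuity, $(z',B')\in\hat D'$ for all $z\in E_x$. This pair is admissible and has label $s\ell(z)$. If $z\in F$, then $z$ and $z'$ are joined by a line inside $F$. Hence $\kappa(D,\lambda)\subseteq\kappa(D',s\lambda)$.

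*Case 3: all remaining cases.* If $\bar{\mathfrak r}$ is zero or a Cartan subalgebra, call every $z\in E_x$ *good*. Otherwise $\bar{\mathfrak r}$ contains a unique nilpotent line $\mathbb C\bar e$, and we call $z$ good if $\langle\sigma(z),\bar e\rangle\ne0$.

Good points exist by assumption. In both situations $Q_x^0$ is solvable, and $\bar e$ lifts to a nilpotent element of $\mathfrak q_x$. By 4.1 iii) and 4.2, there are good points with any prescribed value of $\zeta$ in $\zeta(E)$.

Let $z$ be good. In suitable coordinates on $\mathfrak s$ we have $\delta=h^2+ab$, and the right-hand side of (6.1) is one of
$$\mathfrak s,\qquad\{h=\text{const}\},\qquad\{b=\text{const}\ne0\},\qquad\{h=\text{const},\ b=\text{const}\ne0\}.$$
In each case $\delta|_{A(z)}$ is not a square and has non-empty connected fibers.

In particular, the double cover over $A(z)\cap\{\delta\ne0\}$ is irreducible. If $z$ is also generic in $E$, this cover contains a generic point of $\hat D$ and a generic point of $\hat D'$. Hence $D'=D$.

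Since $D$ is tame, it remains to show that $\kappa(D,\lambda)$ meets $\kappa(D,s\lambda)$. We may assume $\alpha(\lambda)\ne0$. Choose a good $z$ such that $\zeta(z)$ is the $\mathfrak z$-component of $\lambda$. Then
$$\Gamma:=\{z'\in A(z)\mid\delta(z')=\alpha(\lambda)^2/4\}$$
is a connected subset of $F$, and all pairs over $\Gamma$ lie in $\hat D$. It suffices to find admissible pairs over $\Gamma$ with both labels $\lambda$ and $s\lambda$.

If $\dim\bar{\mathfrak r}\le1$, then $\bar{\mathfrak r}\cap\mathfrak b'=0$ for all but finitely many $B'$. For such $B'$, the affine space $\sigma(z)+\bar{\mathfrak r}^\perp$ restricts onto the dual of $\mathfrak b'\cap\mathfrak s$. So $\Gamma$ carries pairs $(z',B')$ with either label, and we can choose $B'$ to make them admissible.

If $\dim\bar{\mathfrak r}=2$, take any $z'\in\Gamma$. Since $\langle\sigma(z'),\bar e\rangle\ne0$, neither of the two Borel subgroups over $z'$ is fixed by $Q_x^0$. Both pairs are therefore admissible. □

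From now on, $D$ is the main component, and $P,L,S,\Sigma,\Omega$ are as in (4.1). For $x\in S$ we have $P_x=L_x$. Put $L_0:=L_x^0$, a reductive group containing $(L,L)$, and write $\mathfrak l=\mathfrak l_0\oplus\mathfrak l_1$ as in 2.4.

By (3.1), the $\mathfrak l_1$-component of $\mu_L$ and the projection to $V_x$ make $\Omega_x$ an affine bundle over $\mathfrak l_1\times V_x$. Regard $V_x$ as a Hamiltonian $L_0$-variety. By 3.1 i) and 2.3, the resulting morphism
$$\psi_x:\Omega_x\longrightarrow\mathfrak l_1\times L_{V_x}$$
has connected fibers. It is $(L,L)$-invariant, and $\tilde\psi|_{\Omega_x}$ is the composition of $\psi_x$ with a finite morphism.

Every irreducible component $C$ of $Z_x\cap\mu^{-1}(\mathfrak b)$ lies in $\Omega_x$. By 4.1 ii), there is a morphism $\theta_C$ on $\mu_T(C)$ with
$$\psi_x|_C=\theta_C\circ\mu_T.\tag{6.2}$$

**6.2. Lemma.** *The main component $D$ is tame. Every connected component of $F$ belongs to $\kappa(D,\lambda)$ for some $\lambda\in\Lambda_D$.*

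*Proof:* Let $x\in S$ be generic. It is a $P_u$-translate of a generic point of $X$. Let $C$ be an irreducible component of $D_x$.

If $K\in\kappa(D,\lambda)$, then $K\cap D\cap\mu_T^{-1}(\lambda)$ meets $D_x$. This set is defined over $k_0$, so by conjugation it meets every irreducible component of $D_x$. In particular, $K$ meets $C\cap\mu_T^{-1}(\lambda)$. By (6.2), the latter set lies in one fiber of $\psi_x$, which is a connected subset of $F$. So $K$ is unique.

Now let $K$ be any connected component of $F$. By 5.3, applied to $z=x$, the point $x$ lies in the closure of $\pi(K\cap\Omega)$. Hence $K\cap\Omega$ dominates $S$. By (4.2), and since $(L,L)$ acts trivially on $S$, also $K\cap D_\Omega$ dominates $S$. Thus $K\cap D$ dominates $X$. It has only finitely many labels, and the claim follows. □

Let $W_D$ be the group of all $w\in W$ such that $w\mathfrak a_D=\mathfrak a_D$ and $\kappa(D,w\lambda)=\kappa(D,\lambda)$ for all $\lambda\in\Lambda_D$. We regard $G\times^BD$ as a set of pairs $(z,B')$ as before, where now $B'$ is any Borel subgroup of $G$. The involutions $\tau$ extend $G$-equivariantly to all pairs whose label is not annihilated by the simple root in question.

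**6.3. Lemma.** *Let $z_1\in D$ be generic, with label $\lambda_1$. Then every pair $(z_1,B')\in G\times^BD$ has its label $\lambda_2$ in $W_D\lambda_1$.*

*Proof:* Let $z_1'\in D_\Omega$ be the projection of $z_1\in P_u\times\Omega$. By (4.2), $D_\Omega$ meets $\Sigma^{\rm reg}$, so $z'_1\in\Sigma^{\rm reg}$. Hence the centralizer $H$ of $\lambda_1$ is contained in $L$.

Choose $u\in U$ such that $\mu(uz_1)$ has semisimple part $\lambda_1$. Then $uB'u^{-1}\cap H$ is a Borel subgroup of $H$. So there is $h\in(H,H)$ such that the pair $(z_2,B_2):=hu\cdot(z_1,B')$ satisfies $B_2\cap H=B\cap H$. This pair lies in $G\times^BD$ and has label $\lambda_2$. Moreover, $\mu(z_2)$ lies in $\mathfrak b\cap\mathfrak h$ and has semisimple part $\lambda_1$.

Join $B_2$ to $B$ by a minimal gallery of Borel subgroups containing $T$. It crosses no wall belonging to a root of $H$. Therefore all its members contain $B\cap H$ and form pairs with $z_2$. Each step is one of the involutions $\tau$, applied at a point where $\delta\ne0$.

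By 6.1 and 6.2 we obtain a tame component $D'$ and an element $w\in W$ with
$$z_2\in D',\qquad w\lambda_2=\lambda_1,\qquad\mathfrak a_{D'}=w\mathfrak a_D,\qquad\kappa(D',w\lambda)=\kappa(D,\lambda)\quad(\lambda\in\Lambda_D).$$
Since $\lambda_1\in\mathfrak a_{D'}$ is generic in $\mathfrak a_D$, we have $\mathfrak a_{D'}=\mathfrak a_D$. It remains to show that $\kappa(D',\lambda)=\kappa(D,\lambda)$ for all $\lambda\in\Lambda_D$, for then $w\in W_D$.

We have $hu\in(L,L)P_u$. So the projection $z_2'\in D'\cap\Omega$ of $z_2$ lies in $(L,L)z_1'$. Thus $z'_1$ and $z'_2$ lie over the same generic point $x$ of $S$, and $\psi_x(z'_1)=\psi_x(z'_2)$. In particular, $X_{D'}=X$.

Let $C\ni z_1'$ and $C'\ni z_2'$ be irreducible components of $D_x$ and $D'_x$. By 4.2, both have $\mathfrak a_D$ as their set of labels. The morphisms $\theta_C$ and $\theta_{C'}$ are defined over the algebraic closure $k_1$ of $k_0(x)$, and they agree at $\lambda_1$. But $z'_1$ is generic in $C$ over $k_1$, so $\lambda_1$ is generic in $\mathfrak a_D$ over $k_1$. Therefore $\theta_C=\theta_{C'}$.

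For $\lambda\in\Lambda_D$, the non-empty sets $C\cap\mu_T^{-1}(\lambda)$ and $C'\cap\mu_T^{-1}(\lambda)$ thus lie in the same fiber of $\psi_x$. That fiber is connected, so $\kappa(D,\lambda)=\kappa(D',\lambda)$. □

We can now prove 1.1 in the case at hand. Let $K\ne K'$ be connected components of $F$. By 6.2 we have $\kappa(D,\lambda)=\{K\}$ and $\kappa(D,\lambda')=\{K'\}$ for some $\lambda,\lambda'\in\Lambda_D$. Then $\lambda'\notin W_D\lambda$. So there is $\varphi\in\mathbb C[\mathfrak a_D]^{W_D}$, defined over $k_0$, with $\varphi(\lambda)\ne\varphi(\lambda')$.

Composing $\varphi$ with the label gives a regular function on $G\times^BD$. By 6.3, it is constant on the general fibers of the surjection $G\times^BD\to Z$. So it comes from a rational function on $Z$. This function is integral over $\mathbb C[\mathfrak c]$. As $Z$ is normal, it is regular and belongs to $\mathbb C[L_Z]$. Its values on $K$ and $K'$ are $\varphi(\lambda)$ and $\varphi(\lambda')$. Hence $\psi(K)\ne\psi(K')$.

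## 7. The proof in general

Let $\mathcal Z$ be any contraction, and let $K\ne K'$ be connected components of $F$. By [Su], $X$ has a dense $G$-stable open subset $X^\circ$ as in 3.2. Put $Z^\circ:=Z\cap\pi^{-1}(X^\circ)$.

By 5.3, the closures of $\mathbb G_mK$ and $\mathbb G_mK'$ both contain $X^\circ$. Since $\pi^{-1}(X^\circ)$ is open and $\mathbb G_m$-stable, both $K$ and $K'$ meet $Z^\circ$.

Form $Z^+$ from $Z^\circ$ as in 3.2. The fiber of its invariant moment map over $(c,0)$ is a $\mathbb G_m$-bundle over $F\cap Z^\circ$. Choose one connected component of this fiber over $K$ and one over $K'$. By §6, they are separated by some $\varphi\in\mathbb C[L_{Z^+}]$.

The function $\varphi$ is invariant under $G\times\mathbb G_m$. So its restriction to $p^{-1}(0)$ descends to a function on $Z^\circ$ which is integral over $\mathbb C[\mathfrak c]$. By normality, this function extends to an element of $\mathbb C[L_Z]$, and that element separates $K$ from $K'$.

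Thus every fiber of $\psi$ contains at most one connected component of $F$. Together with 4.4, this proves Theorem 1.1. □

**Remarks:** 1. The existence of limits cannot be dropped. Let $G=\mathbb G_m$ act on $Z=\mathbb C^2\setminus\{0\}$ with moment map $xy$. Scalar multiplication rescales $\omega$ and $\mu$ with weight $2$, but the zero fiber of $\psi=xy$ is disconnected. By Knop's example in [Lo2], affineness is no substitute for a contraction.

2. It is not enough that the Lie algebra be reductive. Let $SL_2\times\mathbb G_a$ act on $T^*SL_2=SL_2\times\mathfrak{sl}_2$, with $SL_2$ acting on the left and $\mathbb G_a$ acting on the right by unipotent matrices. In the coordinates of §6, the invariant moment map is $(h^2+ab,\,b)$. Its generic fibers are irreducible, but its fiber over $(1,0)$ has two connected components. The step which fails is 4.1 iii).

3. The conclusion cannot be strengthened to reduced fibers, even for cotangent bundles of affine varieties, as the following classical example shows. Let $G=SL_2^3$ and $Z=T^*(G/SL_2)$. On a cotangent space, $\psi$ sends $(u,v)\in\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ to the three entries of its Gram matrix. The coordinates of $[u,v]$ vanish on the zero fiber, but they are quadrics outside the span of these three entries.
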